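\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SM}{\mathrm{SM}_{\mathbf p}}
\newcommand{\Eq}{\mathit{Eq}}
\newcommand{\DCA}{\mathit{DCA}}
\newcommand{\Comp}{\mathit{Comp}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newtheorem{thm}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{\bf Non-Herbrand Stable Models and Null Values:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lifschitz, Pichotta and Yang showed that the stable models of a sentence
that satisfy the domain closure axiom correspond to the Herbrand stable
models of another sentence, in which equality is axiomatized. Their proof
depends on a translation of second-order formulas that restricts predicate
quantifiers. We give a short proof that needs no such translation, only
inverse images and an elementary fact about first-order sentences. We also
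derive the correctness of their encoding of relational theories with null
values directly from the definition of a stable model.
\end{abstract}

\section{Introduction}

This note returns to the paper ``Relational theories with null values and
non-Herbrand stable models'' by Vladimir Lifschitz, Karl Pichotta and
Fangkai Yang \cite{lpy}. That paper explains how an answer set solver can
find stable models in which every object has a name, but some objects have
several. Such models arise in Reiter's semantics of databases \cite{rei},
where a null value may be another name for a known object.

The method is to replace equality with a new predicate constant and to add
the equality axioms for it. The main result, Theorem~4 of \cite{lpy},
asserts that this transformation is faithful to the stable model semantics.
The corresponding fact about classical models is standard. But stability is
a second-order condition, and replacing equality does not preserve the
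meaning of second-order sentences. The example given in \cite{lpy} is
$$\exists v\,(v(a)\land\neg v(b)),$$
which expresses $a\neq b$ and is not changed by the replacement. For this
reason the original proof develops a translation of second-order formulas,
and its correctness is the subject of a separate appendix.

We show that the first-order fact is sufficient. The stability condition
denies the existence of relations satisfying a certain \emph{first-order}
formula. Once these relations are fixed, they can be treated as part of the
interpretation, and the first-order fact applies. What remains is to match
relations on objects with relations on their names, and this is done by
taking inverse images.

The main result is reproduced below as Theorem~\ref{t1}. Its application to
databases relies also on Theorem~2 of \cite{lpy}, which is covered by our
Theorem~\ref{t2}. Both proofs are given in Section~\ref{proofs}. They start
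from the definitions and use no earlier theorems.

\section{Stable Models without Unique Names}

\subsection{Review of the Operator SM}

Formulas are built from atomic formulas and $\bot$ using $\land$, $\lor$,
$\to$, $\forall$, $\exists$, and $\neg G$ abbreviates $G\to\bot$. Equality
is interpreted as identity and is not counted among the predicate constants.

Let $\tup p=P_1,\dots,P_k$ be predicate constants, and let
$\tup v=v_1,\dots,v_k$ be predicate variables of the same arities. The
formula $\tup v<\tup p$ is
$$\bigwedge_i\forall\tup x\,(v_i(\tup x)\to P_i(\tup x))\;\land\;
\neg\bigwedge_i\forall\tup x\,(P_i(\tup x)\to v_i(\tup x)).$$
For a first-order formula $G$, the formula $G^*$ is defined recursively:
\begin{itemize}
\item $P_i(\tup t)^*$ is $v_i(\tup t)$, and all other atomic formulas and
$\bot$ are left unchanged;
\item the star commutes with $\land$, $\lor$, $\forall$, $\exists$;
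\item $(G\to H)^*$ is $(G^*\to H^*)\land(G\to H)$.
\end{itemize}
Clearly $G^*$ is equivalent to $G$ if no member of $\tup p$ occurs in $G$.
Following Ferraris, Lee and Lifschitz \cite[Section~2]{fll}, the
\emph{stable models} of a sentence $F$, relative to $\tup p$, are the models
of
$$\SM[F]\;=\;F\land\neg\exists\tup v\,((\tup v<\tup p)\land F^*).$$

\subsection{Replacing Equality with a Predicate Constant}

From now on $\sigma$ is a finite signature of object and predicate
constants, $C$ is its nonempty set of object constants, and $\tup p$ lists
all its predicate constants. An interpretation $I$ of $\sigma$ is a
\emph{DCA-interpretation} if it satisfies the domain closure axiom
$$\DCA\;=\;\forall x\bigvee_{a\in C}x=a,$$
that is, if the map $a\mapsto a^I$ from $C$ to its universe $|I|$ is onto.
In a \emph{Herbrand} interpretation the universe is $C$ and this map is the
identity.

Let $\Eq$ be a new binary predicate constant; it is not a member of
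$\tup p$. By $\wh G$ we denote the formula $G$ with every $t_1=t_2$ replaced
by $\Eq(t_1,t_2)$. For a DCA-interpretation $I$, let $\wh I$ be the Herbrand
interpretation of $\sigma\cup\{\Eq\}$ such that
$$\wh I\models\wh A\quad\hbox{iff}\quad I\models A$$
for all ground atomic formulas $A$ of $\sigma$, including
equalities.\footnote{In \cite{lpy}, $\wh G$ is written $G^{=}_{\Eq}$, and
$\wh I$ is written $D(I)^{=}_{\Eq}$, where $D(I)$ is the diagram of~$I$. Our
$E$ is $E_\sigma$.} Finally, $E$ is the conjunction of the logically valid
sentences
$$\forall x\,(x=x),\qquad\forall xy\,(x=y\to y=x),\qquad
\forall xyz\,(x=y\land y=z\to x=z)$$
and the \emph{substitution axioms}
$$\forall\tup x\tup y\,(P_i(\tup x)\land\tup x=\tup y\to P_i(\tup y))
\qquad(1\le i\le k).$$
Here $\tup x=\tup y$, and later $\Eq(\tup x,\tup y)$, are understood as
componentwise conjunctions.

\begin{thm}\label{t1}
Let $F$ be a sentence of $\sigma$. The Herbrand models of
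$\SM[\wh F\land\wh E]$ are exactly the interpretations $\wh I$, where $I$ is
a DCA-interpretation satisfying $\SM[F]$. Moreover, $\wh I$ determines $I$
up to isomorphism.
\end{thm}

To see the role of $\wh E$, take $F$ to be $P(a)\lor P(b)$, and let $I$ have
a single element, for which $P$ is true. This model is stable. In $\wh I$
the extent of $P$ is $\{a,b\}$, and its proper subset $\{a\}$ satisfies
$v(a)\lor v(b)$. But $\{a\}$ is not the set of all names of any set of
objects, and $(\wh E)^*$ rules it out. The proof will show that
$(\wh E)^*$ rules out precisely the relations that have this defect.

\section{Null Values}

\subsection{Review of Relational Theories}

Let $\Delta$ be a finite set of clauses $A_1\lor\dots\lor A_r$ ($r\ge1$),
where the $A_j$ are ground atomic formulas other than equalities. We
identify finite sets of sentences with their conjunctions. Let $W_i$ be the
set of tuples $\tup a$ such that $P_i(\tup a)$ occurs in~$\Delta$, and let
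$\Comp$ consist of the \emph{completion axioms}
$$\forall\tup x\Big(P_i(\tup x)\to\bigvee_{\tup a\in W_i}\tup x=\tup a\Big)
\qquad(1\le i\le k).$$
Some object constants are designated as null values. A \emph{relational
theory with null values} \cite{rei,lpy} has the form
\begin{equation}\label{theory}
\Delta\land\Comp\land\DCA\land U,
\end{equation}
where $U$ is a set of inequalities between distinct object constants that
includes all those not involving null values.

For example, let $C=\{a,b,\omega\}$ with the null value $\omega$, let
$\Delta=\{P(a),P(\omega)\}$, and let $U$ say only that $a$ and $b$ are
different. This theory has three models up to isomorphism, because $\omega$
can denote $a$, $b$, or a third object. The atom $P(b)$ is true only in the
second.

\subsection{Relational Theories as Logic Programs}

The program $\Pi_\Delta$ from \cite{lpy} has the rule $1\{A_1,\dots,A_r\}$
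for each clause of $\Delta$. As a sentence, this rule is
$$\bigwedge_{j=1}^r(A_j\lor\neg A_j)\;\land\;\bigvee_{j=1}^rA_j.$$

\begin{thm}\label{t2}
If $K$ is a sentence without predicate constants then
$\SM[\Pi_\Delta\land K]$ is equivalent to $\Delta\land\Comp\land K$.
\end{thm}

With $\DCA\land U$ as $K$, we see that (\ref{theory}) is equivalent to
$\SM[\Pi_\Delta\land\DCA\land U]$, which is Theorem~2 of \cite{lpy}. With
$U$ as $K$, our two theorems together show that the Herbrand models of
$\SM[\wh{\Pi}_\Delta\land\wh U\land\wh E]$ correspond one-to-one to the
isomorphism classes of models of~(\ref{theory}).

\subsection{Comparison with the Original Proofs}

The only earlier proof of Theorem~\ref{t1} known to us is the one in
\cite{lpy}. Most of its work is done in Lemma~2 of that paper, which
concerns second-order sentences whose predicate quantifiers are restricted
to relations that respect $\Eq$. That lemma is proved by a lexicographic
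induction on the number of second-order quantifiers and the size of the rest
of the formula. In the quantifier step, relations are represented by
$\lambda$-expressions, these expressions are substituted and translated, and
a set of constants is enlarged to its closure under equality and shown to
serve the same purpose. A further lemma then brings
$\SM[\wh F\land\wh E]$ to the form of a translated second-order sentence.

Our proof has no second-order translation, no $\lambda$-expressions and no
closure step. Its only lemma is first-order, and the one block of predicate
quantifiers in $\SM$ is handled by the three equivalences (\ref{chain}).
Two short steps are shared with \cite{lpy}: the usual quotient construction,
and the observation that starring the substitution axioms imposes them on
$\tup v$. The lemma itself is a case of the textbook homomorphism theorem
\cite[Section~2.2]{end}. It is noted in \cite{lpy} for the signature
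$\sigma$, and our point is that it should be applied to $\sigma$ together
with $\tup v$. Treating the members of $\tup v$ as a second copy of the
predicate constants is a familiar device in work on strong equivalence
\cite{lin,fll}.

The original proof of Theorem~\ref{t2} uses strongly equivalent
transformations and two results of \cite{fll}, on constraints and on the
completion of tight formulas. We exhibit instead the least relations that
satisfy the starred program. They are obtained by cutting each predicate
down to explicitly named tuples, much as in the proof of the small predicate
property by Lee, Lifschitz and Palla \cite{llp}.

\section{Proofs of Theorems}\label{proofs}

If $\tup R$ is a tuple of relations on $|I|$ of the same arities as
$\tup v$, then $(I,\tup R)$ stands for the interpretation $I$ with $\tup v$
interpreted as $\tup R$.

\subsection{Proof of Theorem~\ref{t1}}

Let $h$ be a function from $C$ onto a set $D$, applied to tuples
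componentwise. A relation $Q\subseteq C^n$ has the form $h^{-1}(R)$ for some
$R\subseteq D^n$ iff
\begin{equation}\label{closed}
\tup a\in Q\ \hbox{ and }\ h(\tup a)=h(\tup b)\quad\hbox{imply}\quad
\tup b\in Q.
\end{equation}
Indeed, every inverse image satisfies (\ref{closed}), and (\ref{closed})
says that $h^{-1}(h(Q))=Q$.

For a DCA-interpretation $I$ we take $h$ to be $a\mapsto a^I$, and we write
$\wh R$ for $h^{-1}(R)$; similarly for tuples of relations. Thus $\wh I$
interprets $P_i$ as the inverse image of $P_i^I$, and $\Eq(a,b)$ as
$h(a)=h(b)$.

\begin{lemma}
Let $I$ be a DCA-interpretation, and let $G$ be a first-order sentence of
$\sigma$ extended by the symbols $\tup v$. For every $\tup R$,
$$(I,\tup R)\models G\quad\hbox{iff}\quad
(\wh I,\wh{\tup R})\models\wh G.$$
\end{lemma}

\begin{proof}
By induction on the number of connectives and quantifiers in $G$. For atomic
sentences this is the definition of $\wh I$ and $\wh{\tup R}$, and the cases
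of connectives are immediate. In both interpretations every element is the
value of an object constant. Hence on both sides a universal sentence is
true iff all its instances with constants from $C$ are true, and an
existential sentence is true iff one of them is. The induction hypothesis
applies to these instances.
\end{proof}

\noindent{\bf Theorem~\ref{t1}.} {\it
Let $F$ be a sentence of $\sigma$. The Herbrand models of
$\SM[\wh F\land\wh E]$ are exactly the interpretations $\wh I$, where $I$ is
a DCA-interpretation satisfying $\SM[F]$. Moreover, $\wh I$ determines $I$
up to isomorphism.}

\begin{proof}
First, every Herbrand model $J$ of $\wh E$ has the form $\wh I$. Indeed,
$\Eq^J$ is an equivalence relation on $C$; let $h$ send each constant to its
class. By the substitution axioms, each $P_i^J$ satisfies (\ref{closed}), so
that it is $h^{-1}(R_i)$ for some $R_i$. Take the set of classes as the
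universe of $I$, and set $a^I=h(a)$ and $P_i^I=R_i$.

Since $\SM[\wh F\land\wh E]$ entails $\wh E$, the first assertion will
follow if we show that, for every DCA-interpretation $I$,
$$\wh I\models\SM[\wh F\land\wh E]\quad\hbox{iff}\quad I\models\SM[F].$$
By the lemma, $\wh I$ satisfies $\wh E$, and it satisfies $\wh F$ iff $I$
satisfies $F$. So we only need to compare the stability conditions.

Let $G$ be $(\tup v<\tup p)\land F^*$. The star affects neither equalities
nor $\Eq$-atoms, so it commutes with the hat. Also, $\tup v<\tup p$ contains
no equalities. Consequently $(\tup v<\tup p)\land(\wh F\land\wh E)^*$ is
$\wh G\land(\wh E)^*$. By the definition of the star, $(\wh E)^*$ is
equivalent to
$$\wh E\;\land\;\bigwedge_i\forall\tup x\tup y\,
(v_i(\tup x)\land\Eq(\tup x,\tup y)\to v_i(\tup y)).$$
Thus $(\wh I,\tup Q)$ satisfies $(\wh E)^*$ iff all members of $\tup Q$
satisfy (\ref{closed}), that is, iff $\tup Q$ is $\wh{\tup R}$ for some
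$\tup R$. Using this fact and then the lemma, we obtain
\begin{equation}\label{chain}
\begin{aligned}
\wh I\models\exists\tup v\,(\wh G\land(\wh E)^*)
&\quad\hbox{iff}\quad(\wh I,\wh{\tup R})\models\wh G\ \hbox{ for some }\tup R\\
&\quad\hbox{iff}\quad(I,\tup R)\models G\ \hbox{ for some }\tup R\\
&\quad\hbox{iff}\quad I\models\exists\tup v\,G.
\end{aligned}
\end{equation}
The two stability conditions are the negations of the first and the last
sentence in (\ref{chain}), so that they have the same truth value.

Finally, if $\wh{I_1}=\wh{I_2}$ then the DCA-interpretations $I_1$, $I_2$
satisfy the same ground atomic formulas, including equalities. Hence
$a^{I_1}\mapsto a^{I_2}$ is a well-defined bijection between their
universes, and it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}

\noindent{\bf Theorem~\ref{t2}.} {\it
If $K$ is a sentence without predicate constants then
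$\SM[\Pi_\Delta\land K]$ is equivalent to $\Delta\land\Comp\land K$.}

\begin{proof}
Since $\Pi_\Delta$ is classically equivalent to $\Delta$, it is enough to
show that a model $I$ of $\Delta\land K$ satisfies the stability condition
iff it satisfies $\Comp$.

For an atom $A$, the formula $(A\lor\neg A)^*$ is
$A^*\lor(\neg A^*\land\neg A)$, which is equivalent to $A\to A^*$. If
$(I,\tup R)$ satisfies these implications for all atoms of $\Delta$ then it
satisfies the starred clauses too, because $I\models\Delta$. It satisfies
$K^*$ in any case, because $K^*$ is equivalent to $K$. Therefore
$(I,\tup R)\models(\Pi_\Delta\land K)^*$ iff each $R_i$ includes
$$M_i=P_i^I\cap\{\tup a^I:\tup a\in W_i\}.$$
Since $M_i\subseteq P_i^I$, a tuple $\tup R$ of this kind can satisfy
$\tup v<\tup p$ iff $M_i\neq P_i^I$ for some~$i$. So $I$ is stable iff
$M_i=P_i^I$ for all $i$, and this is what $\Comp$ says.
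\end{proof}

\section{Conclusion}

The reduction of stable DCA-models to Herbrand stable models is a
consequence of the classical treatment of equality as a congruence, applied
both to a model and to the relations that might refute its stability.
Inverse images carry these relations from objects to names, and the starred
substitution axioms guarantee that every relation on names that has to be
considered is obtained in this way. Together with a direct calculation for
choice rules, this justifies the method of \cite{lpy} for computing the
models of relational theories with null values.

\end{document}
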